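\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Regular nonunique solutions of diffusion equations]{Nonuniqueness and instability for diffusion equations: Time-analytic and classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how regular the nonunique solutions of $u_t=\dv\sigma(Du)$ can be. Under a deformation condition implied by Yan's Condition (OC), every subsolution is a weak* limit of Lipschitz solutions that differ from it by entire functions of time, with values in any H\"older-type space short of the Lipschitz one. This is optimal. For strongly parabolic fluxes the condition follows from a single $T_N$-configuration and a generic spanning property. We also construct strongly polyconvex gradient flows for which nonuniqueness and instability occur among Lipschitz solutions that are $C^\infty$ in the interior, and we find the exact Sobolev threshold for weak-strong uniqueness on the torus.
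\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\ge1$, $T>0$ and a bounded Lipschitz domain $\Omega\subset\R^n$. Given a continuous flux $\sigma\colon\M^{m\times n}\to\M^{m\times n}$, we consider the system
\begin{equation}\label{sys}
u_t=\dv\sigma(Du)\quad\text{in }\Omega_T=\Omega\times(0,T)
\end{equation}
for $u\colon\Omega_T\to\R^m$. Weak solutions are understood in the sense of distributions. The flux is {\em strongly parabolic} if, for some $\nu>0$ and all $A$, $p\in\R^m$, $\alpha\in\R^n$,
\begin{equation}\label{mono}
\langle\sigma(A+p\otimes\alpha)-\sigma(A),\,p\otimes\alpha\rangle\ge\nu|p|^2|\alpha|^2.
\end{equation}
The main examples are the fluxes $\sigma=DF$ with $F$ {\em smooth and strongly polyconvex}, that is,
\begin{equation}\label{poly}
F(A)=\tfrac\nu2|A|^2+G(J(A)),
\end{equation}
where $J(A)$ lists the minors of $A$ of all orders and $G$ is smooth and convex. Our concern is the problem
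\begin{equation}\label{ibvp}
\begin{cases}
u_t=\dv\sigma(Du)&\text{in }\Omega_T,\\
u(x,t)=u_0(x)&\text{if }x\in\partial\Omega\text{ or }t=0.
\end{cases}
\end{equation}

The elliptic counterexamples of M\"uller \& \v Sver\'ak \cite{MS} and Sz\'ekelyhidi \cite{Sz} were followed by those of M\"uller, Rieger \& \v Sver\'ak \cite{MRS} for forced parabolic systems. For the unforced system, Yan \cite{Y} introduced Condition (OC), which asks for an open set $\Sigma$ filled by special $T_N$-configurations with vertices on the graph of $\sigma$. He proved that subsolutions with values in $\Sigma$ are weak* limits of Lipschitz solutions, so that (\ref{ibvp}) is ill-posed. Polyconvex examples were given in \cite{Y2,Y3}. The closest later result is due to Guo, Kim \& Yan \cite{GKY}. For locally Lipschitz $\sigma$ satisfying their Condition $O_N$, they obtain nowhere $C^1$ Lipschitz solutions that approximate the subsolution uniformly, together with its first time derivative.

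We work under a deformation condition, {\em Condition (DC)} (Definition \ref{DC}). Condition (OC) implies it, with the same bounded open set
\[
\Sigma\subset\X:=\M^{m\times n}\times\M^{m\times n}.
\]
Let $\K\subset\X$ be the graph of $\sigma$. We call $\bar u\in W^{1,\infty}(\Omega_T;\R^m)$ a {\em subsolution} if there is a field $\bar B$ such that
\begin{equation}\label{sub}
\bar u_t=\dv\bar B,\qquad (D\bar u,\bar B)\in C(\bar\Omega_T;\Sigma).
\end{equation}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)/r\to\infty$ as $r\to0$. Let $C^\omega_0$ be the Banach space of continuous $f\colon\R^n\to\C^m$ that vanish outside $\Omega$ and have finite norm
\[
\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}.
\]
Finally, let $\mathcal E$ be the space of entire functions $\C\ni t\mapsto w(\cdot,t)\in C_0^\omega$, with locally uniform convergence.

\begin{thm}\label{main}
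Let $\sigma$ be continuous and satisfy Condition (DC) with the set $\Sigma$, and let $\bar u$ be a subsolution. Then there are $w_j\in\mathcal E$, real for real $t$, such that:
\begin{itemize}
\item[(a)] $u_j=\bar u+w_j$ is a Lipschitz weak solution of $(\ref{sys})$ with $u_j=\bar u$ on $\partial\Omega_T$, and $u_j\to\bar u$ weakly* in $W^{1,\infty}(\Omega_T;\R^m)$;
\item[(b)] $w_j\to0$ in $\mathcal E$; in particular $\partial_t^kw_j\to0$ in $C([0,T];C^\omega_0)$ for every $k$;
\item[(c)] if $n\ge2$ or $\Sigma\cap\K=\emptyset$, then for every $t\in(0,T)$ the map $u_j(\cdot,t)$ is not $C^1$ on any nonempty open subset of $\Omega$.
\end{itemize}
\end{thm}

Part (a) contains \cite[Theorem 1.1]{Y}: in the notation there, take $\bar B=\bar v_t$. The regularity in (b) is optimal, since the theorem fails with $\omega(r)=r$ for every strongly parabolic $C^1$ flux satisfying Condition (DC) (Proposition \ref{uniq}).

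\begin{cor}\label{inst}
Let $\sigma$ and $\Sigma$ be as in Theorem \ref{main}. Let $u_0\in C^1(\bar\Omega;\R^m)$, and suppose $(Du_0,B_0)\in C(\bar\Omega;\Sigma)$ for some divergence-free $B_0$. Then $(\ref{ibvp})$ has a sequence of Lipschitz weak solutions, entire in $t$, with a weak* limit that is not a weak solution.
\end{cor}

\begin{proof}
Take $h\in C_c^\infty(\Omega;\M^{m\times n})$ with $\dv h$ equal to a nonzero constant on a ball. For small $\epsilon$, the function $\bar u=u_0+\epsilon t\dv h$ is a subsolution with $\bar B=B_0+\epsilon h$. On the ball $\bar u_t$ depends on $\epsilon$ and $D\bar u$ does not. So $\bar u$ solves (\ref{sys}) for at most one $\epsilon$, and we apply Theorem \ref{main} with another one.
\end{proof}

In \cite{MS,Sz,Y2,GKY} the open set is produced from a family of configurations, and this requires nondegeneracy conditions on the derivatives of $\sigma$ at the vertices. For Condition (DC) one configuration is enough, and $\sigma$ need not be differentiable. The terms below are defined in Section \ref{s-DC}.

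\begin{thm}\label{single}
Let $\sigma$ be continuous and strongly parabolic. Suppose that $\K$ contains a $T_N$-configuration and that $\sigma$ is spanning at one of its inner points. Then Condition (DC) holds with a set $\Sigma$ whose closure contains the configuration.
\end{thm}

For $n\ge2$, every member of a generic finite-parameter family of smooth strongly parabolic fluxes is spanning at all points off its graph (Proposition \ref{generic}). For these fluxes, nonuniqueness and instability follow from the mere presence of a configuration whose vertices do not all coincide.

All the solutions mentioned so far are rough in $x$. One may hope that (\ref{ibvp}) becomes well-posed, at least for polyconvex gradient flows, if the Lipschitz solution is required to satisfy the equation classically. This is false.

\begin{thm}\label{classical}
Let $n\ge2$ and $m\ge2n+50$, and let $\Omega$ and $T$ be given. There exist a smooth strongly polyconvex $F$ and a trigonometric polynomial $u_0$ for which $(\ref{ibvp})$ with $\sigma=DF$ has distinct solutions
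\[
u_j\in W^{1,\infty}(\Omega_T;\R^m)\cap C^\infty(\Omega\times(0,T];\R^m)
\]
that converge weakly* in $W^{1,\infty}$ to a function that is not a weak solution.
\end{thm}

On $\T^n=\R^n/2\pi\Z^n$ the construction gives a sharp threshold. For $1\le q\le p\le\infty$, let $\mathcal S_{p,q}$ be the class of weak solutions of $u_t=\dv DF(Du)$ on $\T^n\times(0,T)$ with
\[
Du\in L^\infty,\qquad u_t\in L^p,\qquad D^2u\in L^q.
\]
Since $|u_t|\le C|D^2u|$, nothing is lost by assuming $q\le p$.

\begin{thm}\label{sharp}
{\rm(a)} Let $\frac1p+\frac1q\le1$, and let $F$ be smooth and strongly polyconvex. Then a solution $v\in C^\infty(\T^n\times[0,T];\R^m)$ is the only element of $\mathcal S_{p,q}$ with initial datum $v(\cdot,0)$.

{\rm(b)} Let $\frac1p+\frac1q>1$, $n\ge2$ and $m\ge2n+50$. Then there are a smooth strongly polyconvex $F$ and a smooth stationary solution that is the initial datum of infinitely many elements of $\mathcal S_{p,q}$, all of them $C^\infty$ for $t>0$.
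\end{thm}

Part (a) is a variant of the weak-strong uniqueness theorem of Laux \cite{La} and is included to show that (b) is sharp. The solutions in Theorems \ref{classical} and \ref{sharp}(b) start from infinite frequency and coarsen. Inverse cascades of this kind were constructed, by other means, for the Navier--Stokes equations by Cheskidov, Dai \& Palasek \cite{CDP}; see also Cheskidov \& Liu \cite{CL} for advection-diffusion. We build the integrand around the solutions, as \v Sver\'ak \& X.~Yan \cite{SY} did for singular minimizers.

\begin{remk}
We do not know whether Theorem \ref{classical} holds for $m=2$ or with affine $u_0$. Nor do we know whether, for a strongly parabolic flux, a nontrivial configuration forces nonuniqueness when spanning fails; see Remark \ref{r-span}.
\end{remk}

\section{$T_N$-configurations and the Condition (DC)}\label{s-DC}

\subsection{The relaxed defect}
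Let $Q=(0,1)^n$ and $d(A,B)=|B-\sigma(A)|$. Equip the space
\[
\mathcal W=\{(D\varphi,\psi):\varphi\in C_c^\infty(Q;\R^m),\ \psi\in C_c^\infty(Q;\M^{m\times n}),\ \dv\psi=0\}
\]
with the supremum norm. Its elements have mean zero. Let $\Sigma\subset\X$ be bounded and open, and let $Z\in\Sigma$. The set of $W\in\mathcal W$ with $Z+W(Q)\subset\Sigma$ is open. We denote by $\mathcal W(Z)$ its connected component containing $0$, which is polygonally connected, and we put
\[
d_\Sigma(Z)=\inf_{W\in\mathcal W(Z)}\int_Qd(Z+W(y))\,dy\le d(Z).
\]

\begin{defn}[Condition (DC)]\label{DC}
The flux $\sigma$ satisfies Condition (DC) with a nonempty bounded open set $\Sigma\subset\X$ if $d_\Sigma=0$ on $\Sigma$.
\end{defn}

This is a homotopy version of the relaxation and reduction properties in \cite{DM,MSy}. For $|\alpha|=1$ set
\[
\Lambda_\alpha=\{(p\otimes\alpha,\beta)\in\X:p\in\R^m,\ \beta\alpha=0\},\qquad\Lambda=\bigcup_{|\alpha|=1}\Lambda_\alpha.
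\]
The next lemma uses the usual localized plane waves; compare \cite{Y,GKY}.

\begin{lem}\label{convex}
The function $d_\Sigma$ is convex on every segment in $\Sigma$ with direction in $\Lambda$. If $\xi\in\K$, $Z-\xi\in\Lambda$ and $(\xi,Z]\subset\Sigma$, then
\begin{equation}\label{decay}
d_\Sigma(\xi+\mu(Z-\xi))\le\mu\,d_\Sigma(Z)\qquad(0<\mu\le1).
\end{equation}
\end{lem}

\begin{proof}
Let $[Z_1,Z_2]\subset\Sigma$, $Z_1-Z_2=(p\otimes\alpha,\beta)\in\Lambda_\alpha$ and $Z=\lambda Z_1+(1-\lambda)Z_2$ with $0<\lambda<1$. For $g\in C_c^\infty(Q)$, the field
\[
W=\big(p\otimes Dg,\ (\alpha\cdot Dg)\beta-(\beta Dg)\otimes\alpha\big)
\]
belongs to $\mathcal W$, and $W=c(Z_1-Z_2)$ wherever $Dg=c\alpha$. Take $g=N^{-1}\zeta(y)f(N\alpha\cdot y)$. Here $0\le\zeta\le1$ is a cutoff equal to $1$ on most of $Q$. The function $f$ is smooth and periodic with $-\lambda\le f'\le1-\lambda$, and $f'$ equals $1-\lambda$ and $-\lambda$ on intervals of relative length close to $\lambda$ and $1-\lambda$.

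For large $N$, the values of $Z+W$ lie in a convex neighborhood of $[Z_1,Z_2]$ inside $\Sigma$, so $W\in\mathcal W(Z)$. Also, $Z+W$ equals $Z_1$ and $Z_2$ on finite unions of disjoint cubes of measure close to $\lambda$ and $1-\lambda$. In these cubes add rescaled copies of paths in $\mathcal W(Z_i)$ that lead from $0$ to almost minimizing fields. This is a path in $\mathcal W(Z)$. Since $d$ is bounded on $\Sigma$, convexity follows. Finally, $d_\Sigma\le d$ tends to $0$ at $\xi$, which gives (\ref{decay}).
\end{proof}

\begin{defn}[\cite{GKY}]
The points $\xi_1,\dots,\xi_N\in\X$ are the vertices of a {\em $T_N$-configuration} with {\em inner points} $\rho_1,\dots,\rho_N$ if, with $\rho_{N+1}=\rho_1$,
\[
\rho_i-\xi_i\in\Lambda,\qquad\rho_{i+1}=\xi_i+\mu_i(\rho_i-\xi_i),\qquad0<\mu_i<1.
\]
Its {\em arms} are the segments $(\xi_i,\rho_i]$. We say that $\K$ contains the configuration if it contains the vertices.
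\end{defn}

\begin{pro}\label{OC}
If a nonempty bounded open set $\Sigma$ is the union of all the arms of a family of $T_N$-configurations contained in $\K$, then Condition (DC) holds with $\Sigma$. In particular, Condition (OC) implies Condition (DC).
\end{pro}

\begin{proof}
By (\ref{decay}), $d_\Sigma(\rho_1)\le\mu_1\cdots\mu_Nd_\Sigma(\rho_1)$. So $d_\Sigma$ vanishes at $\rho_1$, and then on all the arms. Condition (OC) in \cite{Y} says that $\Sigma$ is a union of sets $\bigcup_i(\xi_i,\rho_i)$, for configurations in $\K$ that satisfy some further identities. These sets contain the inner points, because $\rho_{i+1}\in(\xi_i,\rho_i)$.
\end{proof}

\subsection{The case of a single configuration}
Assume (\ref{mono}). For $|\alpha|=1$ the map $p\mapsto\sigma(A+p\otimes\alpha)\alpha$ is continuous and strongly monotone on $\R^m$, hence bijective. Therefore each coset $Z+\Lambda_\alpha$ meets $\K$ in exactly one point $\pi_\alpha(Z)$. By (\ref{mono}), the map $\pi_\alpha$ is continuous, and it is bounded on bounded sets uniformly in $\alpha$.

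\begin{defn}
The flux $\sigma$ is {\em spanning} at $Z$ if the vectors $\pi_\alpha(Z)-Z$, $|\alpha|=1$, span $\X$.
\end{defn}

Since $\pi_\alpha$ is constant on cosets of $\Lambda_\alpha$, the maps
\[
\Phi_\alpha^s(Z)=\pi_\alpha(Z)+e^{-s}(Z-\pi_\alpha(Z))\qquad(s\in\R)
\]
form a group of homeomorphisms of $\X$. We regard them as a control system with control $\alpha$. A configuration in $\K$ is then a periodic orbit: $\rho_{i+1}=\Phi^{s_i}_{\alpha_i}(\rho_i)$ with $e^{-s_i}=\mu_i$. The following proof uses an accessibility argument in the spirit of Krener \cite{Kr}.

\begin{proof}[Proof of Theorem \ref{single}]
Let $\sigma$ be spanning at $\rho=\rho_1$, and fix an open ball $\mathbb B$ containing the configuration. Write $Z\prec Z'$ if $Z'$ is reached from $Z$ by following finitely many flows $\Phi_\alpha$ for nonnegative times without leaving $\mathbb B$. Let $\Sigma_0$ consist of the points $Z^*$ for which there are neighborhoods $U$ of $\rho$ and $U^*$ of $Z^*$ with
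\[
Z\prec Z'\quad\text{for all }Z\in U,\ Z'\in U^*.
\]
The set $\Sigma_0$ is open. Since the flows are homeomorphisms, $Z^*\in\Sigma_0$ and $Z^*\prec Z^{**}$ imply $Z^{**}\in\Sigma_0$.

We claim that $\rho\in\bar\Sigma_0$. Choose $a_1,\dots,a_k$, $k=2mn$, such that $Ls=\sum s_i(\pi_{a_i}(\rho)-\rho)$ defines an isomorphism $\R^k\to\X$. By continuity,
\[
h(Z,s):=\Phi_{a_k}^{s_k}\circ\dots\circ\Phi_{a_1}^{s_1}(Z)=Z+Ls+o(|s|)\quad\text{as }(Z,s)\to(\rho,0).
\]
Put $Z_\epsilon=\rho+L(\epsilon,\dots,\epsilon)$, and let $|Z-\rho|<\epsilon^2$ and $|Z'-Z_\epsilon|<\epsilon^2$. On the cube $[0,2\epsilon]^k$ we have
\[
s-L^{-1}(h(Z,s)-Z')=(\epsilon,\dots,\epsilon)+o(\epsilon).
\]
For small $\epsilon$ this map has a fixed point by Brouwer's theorem, so $Z\prec Z'$. Hence $Z_\epsilon\in\Sigma_0$, which proves the claim.

Let $\Sigma$ be the union of the sets $\Phi_\alpha^s(\Sigma_0)$ over $|\alpha|=1$ and $s\ge0$. It is open and bounded, and its closure contains the arms. By (\ref{decay}),
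\begin{equation}\label{exp}
d_\Sigma(\Phi^s_\alpha(Z))\le e^{-s}d_\Sigma(Z)\qquad(Z\in\Sigma_0,\ s\ge0).
\end{equation}
Take $Z^*\in\Sigma_0$, with its neighborhood $U$ of $\rho$, and an integer $l$. If $Z\in\Sigma_0$ is close enough to $\rho$, the controls of the periodic orbit, repeated $l$ times, keep $Z$ in $\mathbb B$ and bring it to a point of $U$. From there we continue to $Z^*$. The whole trajectory lies in $\Sigma_0$, so
\[
d_\Sigma(Z^*)\le(\mu_1\cdots\mu_N)^l\sup_\Sigma d.
\]
As $l$ is arbitrary, $d_\Sigma=0$ on $\Sigma_0$, and by (\ref{exp}) on $\Sigma$.
\end{proof}

Let $\mathcal Y$ be the separable Fr\'echet space of smooth $f\colon\M^{m\times n}\to\R$ that vanish at infinity together with all their derivatives.

\begin{pro}\label{generic}
Let $n\ge2$, and let the fluxes $\sigma_\tau$, $\tau\in\R^l$, be smooth in $(\tau,A)$ and satisfy $(\ref{mono})$ with one constant $\nu$. For $f$ in a residual subset of $\{f\in\mathcal Y:\sup|D^2f|<\nu\}$, each flux $\sigma_\tau+Df$ is spanning at every point off its graph.
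\end{pro}

\begin{proof}
Consider the quadruples $(f,\tau,Z,\lambda)$ where $Z=(A,B)$ is off the graph $\K$ of $\sigma=\sigma_\tau+Df$ and $\lambda$ is a unit linear form on $\X$. Call one {\em bad} if $\lambda(\pi_\alpha(Z)-Z)=0$ for all $\alpha$.

Fix a quadruple and put $k=4mn+l$. Choose pairwise nonparallel unit vectors $\alpha_1,\dots,\alpha_k$ with $(B-\sigma(A))\alpha_i\ne0$ and $\lambda|_{\Lambda_{\alpha_i}}\ne0$; almost every unit vector has these two properties. The first components $A_i=A+p_i\otimes\alpha_i$ of the points $\pi_{\alpha_i}(Z)$ are distinct, since $p_i\ne0$. Replace $f$ by $f+\sum s_if_i$, where $f_i\in C_c^\infty$ has constant gradient $E_i$ near $A_i$ and vanishes near the other points. Then $\partial_{s_i}\pi_{\alpha_i}(Z)$ is the projection of $(0,E_i)$ onto $\Lambda_{\alpha_i}$ along the tangent space of $\K$. It takes every value in $\Lambda_{\alpha_i}$ as $E_i$ varies. So, for suitable $E_i$, the map
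\[
(s,\tau,Z,\lambda)\mapsto\big(\lambda(\pi_{\alpha_i}(Z)-Z)\big)_{i=1}^k
\]
has invertible $s$-derivative at $s=0$.

This persists for small $s$, for $f$ in a neighborhood $\mathcal N$ and for $(\tau,Z,\lambda)$ near a compact neighborhood $\mathcal C$ of the given data. For each such $f$ the zero set of the map is a manifold of dimension $k-1$, so its projection to the $s$-space is a null set. Hence the $f\in\mathcal N$ that form a bad quadruple with some point of $\mathcal C$ make up a relatively closed set without interior. Countably many sets $\mathcal N\times\mathcal C$ cover all the quadruples.
\end{proof}

\begin{remk}\label{r-span}
Under (\ref{mono}), if an inner point lies on $\K$, then the configuration reduces to that point. The spanning hypothesis cannot simply be omitted from Theorem \ref{single}. Indeed, append a decoupled heat equation to the system. The configurations survive. But since test fields have mean zero, $d_\Sigma(A,B)=0$ now forces the last rows of $A$ and $B$ to agree, and this cannot hold on an open set.
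\end{remk}

\section{General existence: Proof of Theorem \ref{main}}

Assume Condition (DC), and let $M=\sup_\Sigma d$. Let $\mathcal P$ be the space of pairs $(\varphi,\psi)$ of polynomials in $t$ with smooth real coefficients, those of $\varphi$ being compactly supported in $\Omega$, such that
\[
\varphi_t=\dv\psi,\qquad\varphi(\cdot,0)=\varphi(\cdot,T)=0.
\]
We denote by $\eta_\delta*Z$ the standard mollification in $x$ of a field $Z$ that has been set equal to zero outside $\Omega$.

\begin{thm}\label{density}
Let $Z\in C(\bar\Omega_T;\Sigma)$ and $\epsilon>0$, and let $E\subset\Omega$ be finite. There are $(\varphi_N,\psi_N)\in\mathcal P$ such that, with $W_N=(D\varphi_N,\psi_N)$:
\begin{itemize}
\item[(a)] $Z+W_N\in\Sigma$ on $\bar\Omega_T$, and $\int_\Omega d(Z+W_N)\,dx<\epsilon$ for $\epsilon\le t\le T-\epsilon$;
\item[(b)] $\varphi_N\to0$ in $\mathcal E$;
\item[(c)] $W_N\to0$ uniformly on $E\times[0,T]$, and $\eta_\delta*W_N\to0$ uniformly on $\bar\Omega_T$ for each $\delta>0$.
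\end{itemize}
\end{thm}

\begin{proof}
Let $\epsilon'>0$ be small.

{\em Step 1.} Fix $x_0\in\Omega$ and write $Z(t)=Z(x_0,t)$. By Condition (DC), for each $t_0$ there is a polygonal path $(W^\mu)_{0\le\mu\le1}$ in $\mathcal W$ such that
\[
W^0=0,\qquad Z(t)+W^\mu(Q)\subset\Sigma,\qquad\int_Qd(Z(t)+W^1)\,dy<\epsilon'
\]
for $t=t_0$. By compactness the same path serves for all nearby $t$. Hence there is $l>0$ such that each closed interval $I\subset[0,T]$ of length at most $l$ has a single such path $W^\mu_I$.

We switch these paths on and off at staggered times, an idea from De Lellis \& Sz\'ekelyhidi \cite{DS}. Divide $Q$ into equal subcubes of volume less than $\epsilon'$. To each subcube assign a partition of $[0,T]$ of mesh at most $l$, so that no two subcubes share an interior node. Choose disjoint neighborhoods of all the nodes, of length less than $\epsilon$. For each interval $I$ of a partition take a continuous $\mu_I\colon I\to[0,1]$ that vanishes at the endpoints and equals $1$ outside their neighborhoods. For $t\in I$, let $W(\cdot,t)$ be the rescaled copy of $W_I^{\mu_I(t)}$ on the corresponding subcube. At a time $t\in[\epsilon,T-\epsilon]$ at most one subcube is in transition, so
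\begin{equation}\label{cell}
\begin{aligned}
&Z(t)+W(Q,t)\subset\Sigma&&(0\le t\le T),\\
&\int_Qd(Z(t)+W(y,t))\,dy<(1+M)\epsilon'\quad&&(\epsilon\le t\le T-\epsilon).
\end{aligned}
\end{equation}
The curve $t\mapsto W(\cdot,t)$ is continuous, lies in a finite-dimensional subspace of $\mathcal W$, and vanishes at $0$ and $T$. Properties (\ref{cell}) are stable under uniform approximation. By the Weierstrass theorem we may therefore assume that $W=(D\varphi,\psi)$ is a polynomial in $t$, with coefficients in $\mathcal W$, which vanishes at $0$ and $T$.

{\em Step 2.} For $x$ in a neighborhood of $x_0$, the points $Z(x,t)+W(y,t)$ stay in a compact subset of $\Sigma$, and their defects $d$ differ by less than $\epsilon'$ from those for $x=x_0$. Cover $\Omega$, up to measure $\epsilon'$, by finitely many disjoint cubes $a+bQ\subset\Omega\setminus E$, each inside such a neighborhood. Extend the corresponding $(\varphi,\psi)$ periodically in $y$, and on $a+bQ$ set
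\[
\varphi_N=\frac bN\,\varphi\Big(\frac{N(x-a)}b,t\Big),\qquad\psi_N^0=\psi\Big(\frac{N(x-a)}b,t\Big).
\]
Set both equal to zero outside the cubes. Define $\psi_N$ by adding $\int_{-\infty}^{x_1}\partial_t\varphi_N\,dx_1$ to the first column of $\psi_N^0$. Then $(\varphi_N,\psi_N)\in\mathcal P$, and the added term is $O(1/N)$ on $\bar\Omega_T$. So (a) holds if $\epsilon'$ is small and $N$ is large. Part (c) holds because the cubes avoid $E$ and $W(\cdot,t)$ has mean zero.

Finally, the degree of $\varphi_N$ in $t$ is independent of $N$. Its coefficients are $O(1/N)$ and uniformly Lipschitz. Their norms in $C_0^\omega$ are thus at most $C/N+C\sup_{r\le1/N}r/\omega(r)$, which proves (b).
\end{proof}

The next lemma provides the points at which $Du$ will be discontinuous.

\begin{lem}\label{witness}
Let $n\ge2$ or $\Sigma\cap\K=\emptyset$. Let $Z\in C(\bar\Omega_T;\Sigma)$, and let $U\subset\Omega$ be a ball. There are a divergence-free $\psi\in C_c^\infty(U;\M^{m\times n})$, with arbitrarily small supremum norm, and points $x',x''\in U$ such that $\tilde Z=Z+(0,\psi)$ satisfies
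\[
d(\tilde Z(x',t))+d(\tilde Z(x'',t))>0\qquad(0\le t\le T).
\]
\end{lem}

\begin{proof}
If $\Sigma\cap\K=\emptyset$, take $\psi=0$. If $n\ge2$, take a divergence-free field in $C_c^\infty(Q;\M^{m\times n})$ with small supremum norm $\delta>0$. Write $Z=(A,B)$, and rescale the field to a closed cube in $U$ on which $B-\sigma(A)$ oscillates by less than $\delta$ at each time. Let $x'$ be a point where $|\psi|=\delta$, and let $x''$ be a corner of the cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We control the iteration by mollification, as in \cite{MS}. Fix $j$, and let $U_1,U_2,\dots$ be balls forming a base of the topology of $\Omega$. Starting from $(\varphi^0,\psi^0)=0$, we construct $(\varphi^k,\psi^k)\in\mathcal P$, increasing finite sets $E_k\subset\Omega$, and numbers $c_k>0$, $0<\delta_k<1/k$. The fields
\[
Z_k=(D\bar u+D\varphi^k,\ \bar B+\psi^k)
\]
will lie in $C(\bar\Omega_T;\Sigma)$, and the following will hold:
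\begin{itemize}
\item[(i)] $\|(\varphi^k-\varphi^{k-1})(\cdot,t)\|_{C^\omega_0}<2^{-k-j}$ for all complex $|t|\le k+j$;
\item[(ii)] $\int_\Omega d(Z_k)\,dx<1/k$ for $1/k\le t\le T-1/k$;
\item[(iii)] $|\eta_{\delta_i}*(Z_k-Z_{k-1})|<2^{-k}$ on $\bar\Omega_T$ for $i<k$;
\item[(iv)] $\max_{x\in E_i\cap U_i}d(Z_k(x,t))>c_i$ for $i\le k$ and $0\le t\le T$;
\item[(v)] for each $t$, the function $|\eta_{\delta_k}*Z_k-Z_k|$ is less than $1/k$ on $E_k$ and has integral less than $1/k$ over $\Omega$.
\end{itemize}
Given $Z_{k-1}$, first apply Lemma \ref{witness} in $U_k$ with a very small $\psi$. Adjoin $x',x''$ to $E_{k-1}$ to obtain $E_k$, and choose $c_k$. Then apply Theorem \ref{density} with $E=E_k$, $\epsilon=1/k$ and $N$ large. This gives (i)--(iv). Finally choose $\delta_k$ to satisfy (v).

By (i), $\varphi^k$ converges in $\mathcal E$ to a function $w_j$, and $w_j\to0$ in $\mathcal E$ as $j\to\infty$. With Cauchy's estimates this proves (b).

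Fix $t$, and let $Z$ be a weak* cluster point of $Z_k(\cdot,t)$. By (iii),
\begin{equation}\label{moll}
|\eta_{\delta_k}*(Z-Z_k(\cdot,t))|\le2^{-k}\quad\text{on }\Omega.
\end{equation}
Since $\eta_{\delta_k}*Z\to Z$ in $L^1(\Omega)$, property (v) shows that $Z_k(\cdot,t)\to Z$ in $L^1(\Omega)$. For $0<t<T$, property (ii) gives $Z=(Du_j,\sigma(Du_j))(\cdot,t)$. By dominated convergence we may pass to the limit in $(\bar u+\varphi^k)_t=\dv(\bar B+\psi^k)$, so $u_j$ solves (\ref{sys}). The gradients $Du_j$ are uniformly bounded because $\Sigma$ is bounded. Together with (b) this proves (a).

Suppose that $u_j(\cdot,t)$ is $C^1$ on $U_i$. For $x\in E_i\cap U_i$, the values $\eta_{\delta_k}*Z(x)$ converge to a point of $\K$. By (\ref{moll}) and (v), so do the values $Z_k(x,t)$. This contradicts (iv) and proves (c). When the hypothesis of (c) fails, we omit Lemma \ref{witness} and (iv).
\end{proof}

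\section{Polyconvex functions with prescribed wells}

From now on $n\ge2$, except in Proposition \ref{uniq} and Theorem \ref{sharp}(a). Note that the form (\ref{poly}) is preserved, with a smaller $\nu$, when a smooth function with uniformly small Hessian is added to $F$.

\subsection{An extension lemma}
Split the rows of $A\in\M^{m\times n}$ into blocks $A_1,\dots,A_I$, and fix pairwise independent vectors $e_1,\dots,e_I\in\R^n$. Write $A_i=p_i\otimes e_i+q_i$ with $q_ie_i=0$, and put $\hat p_i=(p_k)_{k\ne i}$.

\begin{lem}\label{wells}
Let $\Gamma\subset\M^{m\times n}$ be compact. Suppose that there are smooth maps $f_i$ such that
\begin{equation}\label{web}
q_i=0,\qquad|p_i|=1,\qquad p_i=f_i(\hat p_i)\qquad\text{on }\Gamma\quad(1\le i\le I).
\end{equation}
Then there is a smooth strongly polyconvex $F$ with $F=0$ and $DF=0$ on $\Gamma$.
\end{lem}

\begin{proof}
Let
\[
V=\sum_i\big(|q_i|^2+(|p_i|^2-1)^2+|p_i-f_i(\hat p_i)|^2\big).
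\]
We claim that there are $c>0$ and linear combinations $L_A$ of $2\times2$ minors, with uniformly bounded coefficients, such that
\begin{equation}\label{calib}
V(A+H)+L_A(H)\ge2c|H|^2\qquad(A\in\Gamma,\ |H|\le\operatorname{diam}\Gamma+2).
\end{equation}
Write $p_i=p_i(A)$, $h_i=p_i(H)$ and $\delta=V(A+H)^{1/2}$. Taylor's formula gives $h_i=Df_i(\hat p_i)\hat h_i+O(\delta+|\hat h_i|^2)$. Multiplying by $h_i$, summing and using Young's inequality, we obtain
\[
\tfrac12|h|^2\le\sum_ih_i\cdot Df_i(\hat p_i)\hat h_i+C\sum_{i\ne k}|h_i|^2|h_k|^2+C\delta|H|.
\]
The number $|h_i|^2+2p_i\cdot h_i=|p_i+h_i|^2-1$ is bounded in modulus by $\delta$ and by $C|H|$. Hence
\[
|h_i|^2|h_k|^2=4(p_i\cdot h_i)(p_k\cdot h_k)+O(\delta|H|).
\]
Thus, up to $O(\delta|H|)$, the quantity $|h|^2$ is bounded by a sum of bilinear forms in $(h_i,h_k)$ with $i\ne k$. Now $e_i$ and $e_k$ are independent and $|q_i(H)|,|q_k(H)|\le\delta$. So the product of an entry of $h_i$ with an entry of $h_k$ is a multiple of a $2\times2$ minor of $H$, up to $O(\delta|H|)$. Since $|H|^2\le C(|h|^2+\delta^2)$, Young's inequality yields (\ref{calib}).

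The remainder $V(A+H)-V(A)-\langle DV(A),H\rangle$ changes by at most $C|A-A'||H|^2$ when $A$ is replaced by a nearby $A'$. Since $V$ and $DV$ vanish on $\Gamma$, there is a bounded neighborhood $U$ of $\Gamma$ such that
\[
V(B)\ge V(A)+\langle DV(A),B-A\rangle-L_A(B-A)+c|B-A|^2\qquad(A,B\in U).
\]
Here $L_A$ is taken from a nearest point of $\Gamma$. The right side is $c|B|^2$ plus an affine function of $J(B)$ with bounded coefficients. As in \cite{Sz}, we take the supremum over $A\in U$. This gives a finite convex function $g$ with $V(B)=c|B|^2+g(J(B))$ on $U$.

Let $g_\epsilon$ be a mollification of $g$, and put
\[
\tilde F(B)=c|B|^2+\int g_\epsilon(J(B-H))\,\eta_{\epsilon'}(H)\,dH,
\]
where $\eta_{\epsilon'}$ is a mollifier on $\M^{m\times n}$. For fixed $H$, the vector $J(B-H)$ is an affine function of $J(B)$, so $\tilde F$ has the form (\ref{poly}) with $\nu=2c$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $\Gamma$. Choosing first $\epsilon'$ and then $\epsilon$ small, we make $\chi(V-\tilde F)$ as small as we wish in $C^2$. Then $F=\tilde F+\chi(V-\tilde F)$ is strongly polyconvex and equals $V$ near $\Gamma$.
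\end{proof}

\subsection{Two sets of wells}\label{s-wells}
We identify a pair of real rows with one complex row, and write $\langle a,b\rangle=\operatorname{Re}(a\cdot\bar b)$. The first set will record the position $x$. Let
\[
w(x)=-i\,(e^{ix_1},\dots,e^{ix_n},e^{i(x_1+\dots+x_n)})\in\C^{n+1},\qquad\Gamma'=Dw(\T^n).
\]
Take each complex row as a block. The directions are the coordinate vectors and $(1,\dots,1)$, and $p_{n+1}=p_1\cdots p_n$ with $|p_i|=1$. So (\ref{web}) holds. Let $F'$ be the resulting function.

The second set carries a loop along which all frequencies are multiplied by $8$. Define
\[
\xi_0^+=(1,0,\dots,0),\qquad\xi_0^-=(0,1,0,\dots,0),\qquad\xi_{\ell+1}^\pm=\xi_\ell^+\pm\xi_\ell^-.
\]
Then $\xi^\pm_{\ell+2}=2\xi_\ell^\pm$ and $|\xi_\ell^\pm|=2^{\ell/2}$. Let $b(r)=\exp(-1/(4-r^2))$ for $|r|<2$ and $b(r)=0$ otherwise, and set
\[
a(r)=b(r)\Big(\sum_{k\in\Z}b(r-2k)^2\Big)^{-1/2}.
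\]
We use $24$ complex rows, indexed by $c=(k,\pm,\iota)$ with $k\in\Z/6\Z$ and $\iota\in\{1,2\}$. They form four blocks, according to the sign and the parity of $k$. Given $r\ge3$, the {\em level} of $c$ is the integer $\ell\equiv k\pmod 6$ in $[r-3,r+3)$. Given also $x\in\T^n$ and a unit vector $v=(v_1,v_2)$ with $v_1,v_2\ge\frac12$, put
\begin{equation}\label{data}
\lambda_c=2^{\ell/2},\qquad e_c=\xi_\ell^\pm/\lambda_c,\qquad Y_c=e^{i\xi^\pm_\ell\cdot x},\qquad z_c=a(r-\ell)v_\iota.
\end{equation}
The unit vector $e_c$ depends only on the block, and the four vectors are pairwise independent. Let $\Gamma$ be the set of all matrices $A(x,r,v)$ with rows $z_cY_ce_c$. It is compact, because $A(x,r+6,v)=A(8x,r,v)$.

\begin{lem}\label{loop}
The set $\Gamma$ satisfies $(\ref{web})$.
\end{lem}

\begin{proof}
In each block $\sum z_c^2=1$, so only the maps $f_i$ have to be found. By a partition of unity it suffices to find them near each value of $\hat p_i$.

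Any one block determines its three numbers $a(r-\ell)$, and these determine $r$ modulo $6$. Indeed, either only one of them is nonzero and $r=\ell$, or $\ell<r<\ell+2$ and $a(r-\ell-2)/a(r-\ell)$ is strictly increasing in $r$. By compactness this dependence is continuous. So, near a given value of $\hat p_i$, we may assume that $r$ is close to a fixed large $r_0$.

Let $\ell'\in[r_0-1,r_0+1)$ have the parity opposite to that of the $i$th block. Then $a(r-\ell')>0$, so $\zeta=e^{i\xi^-_{\ell'}\cdot x}$ is the phase of a nonzero entry of $\hat p_i$. In the parity of the $i$th block, only the levels $\ell=\ell'-1,\ \ell'+1,\ \ell'+3$ can have $a(r-\ell)\ne0$. For these,
\[
e^{i\xi_\ell^+\cdot x}e^{-i\xi_\ell^-\cdot x}=e^{i\xi^-_{\ell+1}\cdot x}=\zeta,\ \zeta^2,\ \zeta^4,
\]
respectively. Thus each entry of $p_i$ is a fixed integer power of $\zeta$ times the corresponding entry of the block with the same parity and the opposite sign.
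\end{proof}

Let $F_0$ be the function that Lemma \ref{wells} provides for $\Gamma$. Note that $|A|=2$ on $\Gamma$.

\section{Classical solutions: Proof of Theorems \ref{classical} and \ref{sharp}(b)}

We treat both theorems at once, so $\Omega$ is now either $\T^n$ or a bounded domain. In the second case parabolic scaling allows us to assume $\bar\Omega\subset(-1,1)^n\subset\T^n$. We may also assume $m=48+2(n+1)$, since further components can be taken to be zero and given the Dirichlet energy. Matrices are written $(A,A')$, with $24$ and $n+1$ complex rows.

The initial datum will be $u_0=(0,w)$. For each large $j$ we define a map $U=U_j$ whose gradient runs along $\Gamma$, up to a small error. We then perturb $F_0(A)+F'(A')$ so that all the maps $u_j=(U_j,w)$ become exact solutions. All constants are independent of $j$ unless indicated.

\subsection*{Step 1}
We first introduce the slow variables. Fix $\theta>\frac12$, and let $\epsilon=\min\{\frac12,1-\frac1{2\theta}\}$. If $\Omega=\T^n$, put $\varrho=0$. Otherwise let $\varrho$ be the reciprocal of the regularized distance to $\partial\Omega$ \cite[Ch.~VI, Theorem 2]{St}. Then $\varrho$ is smooth and positive, tends to $\infty$ at $\partial\Omega$, and satisfies $|D^k\varrho|\le C_k\varrho^{k+1}$. For $X=(x,s)\in\Omega\times(0,2)$ set
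\begin{equation}\label{slow}
r=j+\frac1s+\varrho(x),\qquad v_1^2=1-v_2^2=\frac12+\frac1j+\frac s{j^3},\qquad t=T\,2^{(1-1/s)/(2\theta)}.
\end{equation}
We identify functions of $(x,t)$ with functions of $X$. The range $0<t\le T$ corresponds to $0<s\le1$, and
\begin{equation}\label{dt}
\partial_t=\frac{2\theta s^2}{t\log2}\,\partial_s,\qquad\frac1t\le C\,2^{r/(2\theta)}.
\end{equation}
The quantities (\ref{data}) are now functions of $X$. The level $\ell$ jumps only where $|r-\ell|=3$. This is harmless, since $\lambda_c$ and $Y_c$ will only multiply functions supported in $\{|r-\ell|\le2\}$.

We call a smooth function $f(X)$
\begin{itemize}
\item {\em tame} if $f$ and each of its derivatives is bounded by a constant times a power of $r$;
\item {\em decaying} if $2^{\epsilon r}f$ is tame;
\item {\em negligible}, written $f\approx0$, if $2^{Nr}f$ is tame for every $N$;
\item {\em small} if it has a smooth extension to $\T^n\times(-1,2)$ whose $C^k$-norm is $O(2^{-\epsilon j/2})$ for every $k$.
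\end{itemize}
The functions $r$ and $z_c$ are tame. A decaying function, extended by zero, is small. The relation $\approx$ is preserved under multiplication by functions whose derivatives grow at most like powers of $2^r$. For bounded functions of this kind it is also preserved under composition with smooth maps.

We need the following division property. For each derivative $\partial^\mu$ in $X$,
\begin{equation}\label{divide}
\partial^\mu z_c\approx g\,z_c\quad\text{with $g$ tame and supported in }\{|r-\ell|<2\}.
\end{equation}
By the chain rule it suffices to write $a^{(k)}(r-\ell)\approx g\,a(r-\ell)$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and take
\[
g=\chi\big(\ell^2(2-|r-\ell|)\big)\,\frac{a^{(k)}(r-\ell)}{a(r-\ell)}.
\]
The quotient and its derivatives in $r$ are bounded by powers of $(2-|r-\ell|)^{-1}$, so $g$ is tame. Where $\chi\ne1$, all derivatives of $a$ are $O(e^{-\ell^2/16})$. This proves (\ref{divide}).

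\subsection*{Step 2}
Next we define the solution and its flux. We often drop the index $c$. For each block let $\tilde e$ be a unit vector in the $(x_1,x_2)$-plane orthogonal to $e$, and write $\partial=e\cdot D$, $\tilde\partial=\tilde e\cdot D$. Set
\[
y=z+\lambda^{-2}\partial^2z,\qquad U^c=(i\lambda)^{-1}yY.
\]
Then $DU^c=PY$, where $P=ye-i\lambda^{-1}Dy$. Let $h$ be a real function of $X$, one for each block, to be chosen below. Define
\[
S=\big[-\lambda^{-2}(z_t+i\lambda^{-1}\partial z_t)+i\lambda^{-1}\tilde\partial(hy)\big]e+\big[hy-i\lambda^{-1}\partial(hy)\big]\tilde e.
\]
The terms of $SY$ that contain $h$ form the divergence-free field $\partial(hU^c)\tilde e-\tilde\partial(hU^c)e$. Moreover, $(i\lambda+\partial)(z_t+i\lambda^{-1}\partial z_t)=i\lambda y_t$. Hence the matrix $B$ with rows $S_cY_c$ satisfies
\begin{equation}\label{flux}
U_t=\dv B.
\end{equation}
Since $i\lambda P=i\lambda ye+Dy$, a direct computation gives
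\[
\langle S,i\lambda P\rangle=\tilde\partial(hy^2)-\lambda^{-2}\partial(yz_t).
\]
We choose $h$ so that, in each block,
\begin{equation}\label{torque}
\sum_{c\in\text{block}}\langle S_c,i\lambda_cP_c\rangle=0.
\end{equation}
On $\T^n$ the functions $z_c$ do not depend on $x$, and we take $h=0$. Otherwise consider the block sums $f=\sum\lambda^{-2}\partial(yz_t)$ and $\sum y^2-1$. Both are decaying, the first by (\ref{dt}). Extend them by zero to $x\in\R^n$, and put
\[
h=\Big(\sum y^2\Big)^{-1}\int_{-\infty}^0f(x+\tau\tilde e,s)\,d\tau.
\]
Multiplying $h$ by a fixed cutoff in $C_c^\infty((-2,2)^n)$ that equals $1$ on $[-1,1]^n$, we see that $h$ is small.

By (\ref{dt}) and (\ref{divide}),
\begin{equation}\label{ge}
P\approx z\gamma,\qquad S\approx z\eta,
\end{equation}
where $\gamma-e$ and $\eta-h\tilde e$ are decaying and supported in $\{|r-\ell|<2\}$. In particular $\eta$ is small. Since $e\cdot\tilde e=0$, the function $\eta\cdot\bar\gamma$ is also decaying and supported in that set. For the same reason $\langle S,\partial_XP\rangle$ is decaying, because $S-hy\tilde e$ and $P-ye$ are.

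\subsection*{Step 3}
We now construct a potential for $B$ that is allowed to depend on $X$. For a matrix $A$ with rows $A_c\in\C^n$, put
\[
\zeta_c=\frac{A_c\cdot e_c}{\gamma_c\cdot e_c},\qquad\Psi(X,A)_c=A_c-\zeta_c(\gamma_c-e_c).
\]
At $A=DU(X)$, (\ref{ge}) gives
\begin{equation}\label{near}
\zeta_c\approx z_cY_c,\qquad A_c\approx\zeta_c\gamma_c,\qquad\Psi\approx A(x,r,v)\in\Gamma.
\end{equation}
Let $\mathrm d$ denote the differential in $A$ at fixed $X$. Since $F_0$ and $DF_0$ vanish on $\Gamma$, both $F_0\circ\Psi$ and $\mathrm d(F_0\circ\Psi)$ are negligible at $A=DU(X)$.

The square $Y_c^2$ can be read off from a large entry in the block of $c$. Take $\kappa\in C_c^\infty(-\frac32,\frac32)$ with $\sum_k\kappa(r-2k)=1$. Take a smooth map $\phi\colon\C\to\C$ with $\phi(\zeta)=\zeta/|\zeta|$ whenever $|\zeta|\ge\frac14\min_{[-3/2,3/2]}a$. For $|r-\ell|<2$ define
\[
\Theta_c(X,A)=\sum_{c'}\kappa(r-\ell')\,\phi(\zeta_{c'})^{2\lambda_c/\lambda_{c'}},
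\]
where $c'$ runs over the indices with $\iota=1$ in the block of $c$, and $\ell'$ is the level of $c'$. In the nonzero terms $|\ell-\ell'|\le2$, so the exponent is $1$, $2$ or $4$. At $A=DU(X)$ we have
\[
\Theta_c\approx Y_c^2,\qquad\mathrm d\Theta_c\approx2i\lambda_cY_c^2\,\vartheta,\qquad\vartheta:=\sum_{c'}\kappa(r-\ell')\,\frac{\mathrm d\arg\zeta_{c'}}{\lambda_{c'}}.
\]
The real linear form $\vartheta$ is the same for all $c$ in a block. Define
\[
H_c(X,A)=\langle\zeta\eta,\ A_c-\zeta\gamma\rangle+\tfrac12\langle\eta\cdot\bar\gamma,\ \zeta^2\bar\Theta_c-z^2\rangle.
\]
At $A=DU(X)$ we have $H_c\approx0$ and, by (\ref{ge}) and (\ref{near}),
\[
\begin{split}
\mathrm dH_c&\approx\langle zY\eta,\ \mathrm dA_c-\gamma\,\mathrm d\zeta\rangle+\langle\eta\cdot\bar\gamma,\ z\bar Y\,\mathrm d\zeta-i\lambda z^2\vartheta\rangle\\
&\approx\langle SY,\mathrm dA_c\rangle-\langle S,i\lambda P\rangle\,\vartheta.
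\end{split}
\]
Here the two terms with $\mathrm d\zeta$ cancel. By (\ref{torque}), the terms with $\vartheta$ cancel after summation over $c$. So, for $H^0=F_0\circ\Psi+\sum_cH_c$, the functions
\[
R_0(X)=H^0(X,DU(X)),\qquad R(X)=B(X)-D_AH^0(X,DU(X))
\]
are negligible. We remove them by setting
\[
\begin{gathered}
H(X,A)=H^0(X,A)-R_0(X)+\langle R(X),A-DU(X)\rangle+E(X),\\
E(x,s)=\int_0^s\sum_c\langle S_c,\partial_sP_c\rangle\,ds'.
\end{gathered}
\]
The function $E$ is small, and we have the exact identities
\begin{equation}\label{exact}
H(X,DU)=E,\qquad D_AH(X,DU)=B.
\end{equation}
Differentiate the first one in $X$. By (\ref{torque}), $\langle B,\partial_XDU\rangle=\sum_c\langle S_c,\partial_XP_c\rangle$. Therefore the partial derivatives of $H$ satisfy
\begin{equation}\label{partials}
H_s(X,DU)=0,\qquad H_{x_k}(X,DU)=\beta_k:=E_{x_k}-\sum_c\langle S_c,\partial_{x_k}P_c\rangle.
\end{equation}
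Each $\beta_k$ is small, and $\beta_k=0$ when $\Omega=\T^n$.

Finally, $H-F_0$ extends smoothly to $\T^n\times(-1,2)\times\{|A|\le3\}$, with $C^k$-norm $O(2^{-\epsilon j/2})$ for every $k$. Indeed, $\Psi-A$ and the first term of $H_c$ are polynomials in the real entries of $A$ with small coefficients. In the second term of $H_c$, the decaying factor $\eta\cdot\bar\gamma$ multiplies a function whose derivatives in $(X,A)$ are bounded by powers of $r$. The functions $R_0$, $R$ and $\langle R,DU\rangle$ are negligible, and $E$ is small.

\subsection*{Step 4}
We eliminate $X$ by reading it off from the gradient. For $A\ne0$ and $A'$ near $\Gamma'$, set
\[
\mathbf s_j(A)=j^3\Big(|A|^{-2}\sum_{c:\,\iota=1}|A_c|^2-\frac12-\frac1j\Big),\qquad\mathbf x(A')=(\arg A'_{kk})_{k=1}^n\in\T^n.
\]
Clearly $\mathbf x(Dw(x))=x$. Since $v$ does not depend on $x$, the rows of $DU$ with $\iota=1$ and $\iota=2$ are $v_1$ and $v_2$ times the same vectors. Hence $\mathbf s_j(DU(X))=s$ by (\ref{slow}).

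Read column indices modulo $n$, and choose small functions $N_1,\dots,N_n$ with
\begin{equation}\label{Nk}
\partial_{x_{k+1}}N_k=-\partial_{x_k}(i\beta_ke^{ix_k})\quad\text{in }\Omega.
\end{equation}
On $\T^n$ take $N_k=0$. Otherwise integrate from $x_{k+1}=0$ and cut off as for $h$.

Fix $\chi_1\in C_c^\infty(-1,2)$ equal to $1$ near $[0,1]$. Fix a cutoff $\chi_2(A,A')$ equal to $1$ near $\Gamma\times\Gamma'$, with compact support in the set where $1<|A|<3$ and $\mathbf x$ is defined. With $X=(\mathbf x(A'),\mathbf s_j(A))$, put
\[
K_j(A,A')=\chi_1(\mathbf s_j)\,\chi_2\Big[H(X,A)-F_0(A)+\sum_{k=1}^n\langle N_k(X),A'_{k,k+1}\rangle\Big].
\]
Then $\|K_j\|_{C^k}\le C_kj^{3k}2^{-\epsilon j/2}$ for every $k$. So, for large $j_0$,
\[
F(A,A')=F_0(A)+F'(A')+\sum_{j\ge j_0}K_j(A,A')
\]
is smooth and strongly polyconvex. Also, the sets $\{-1<\mathbf s_j<2\}$, $j\ge j_0$, are disjoint.

Let $j\ge j_0$ and $0<t\le T$. The matrix $DU_j$ lies within $O(2^{-\epsilon j/2})$ of $\Gamma$. Thus, near $(DU_j,Dw)$,
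\[
F=H(X,A)+F'(A')+\sum_k\langle N_k(X),A'_{k,k+1}\rangle.
\]
The entries $(Dw)_{k,k+1}$, $k\le n$, vanish. By (\ref{exact}) and (\ref{partials}), it follows that $D_AF(DU_j,Dw)=B$. Since $DF'=0$ on $\Gamma'$, the only nonzero entries of $D_{A'}F(DU_j,Dw)$ are $i\beta_ke^{ix_k}$ in position $(k,k)$ and $N_k$ in position $(k,k+1)$, for $k\le n$. By (\ref{Nk}) this matrix is divergence-free. With (\ref{flux}), we conclude that $u_j=(U_j,w)$ is a smooth solution of $u_t=\dv DF(Du)$ on $\Omega\times(0,T]$.

These solutions are distinct, since their gradients lie in disjoint sets. The map $u_0=(0,w)$ is a stationary solution, because $DF(Du_0)=(DF_0(0),0)$ is constant.

\subsection*{Step 5}
By (\ref{slow}) and (\ref{dt}), we have $|y|\le C$, $|y_t|\le C/t$ and $\lambda^{-1}\le C2^{-(j+\varrho)/2}t^\theta$. Hence
\begin{equation}\label{bounds}
|U_j|\le C2^{-(j+\varrho(x))/2}\,t^\theta,\qquad1<|DU_j|<3,\qquad|\partial_tU_j|\le Ct^{\theta-1}.
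\end{equation}
In particular, $u_j$ takes the initial and boundary values $u_0$.

For Theorem \ref{sharp}(b), note that on $\T^n$ we also have $|D^2U_j|\le C2^{j/2}t^{-\theta}$. The assumptions $q\le p$ and $\frac1p+\frac1q>1$ allow us to choose
\[
\max\Big\{\frac12,\,1-\frac1p\Big\}<\theta<\frac1q.
\]
Then $u_j\in\mathcal S_{p,q}$ for every $j\ge j_0$.

For Theorem \ref{classical}, take $\theta=1$. By (\ref{bounds}), $u_j\to u_0$ weakly* in $W^{1,\infty}(\Omega_T;\R^m)$. Let $\chi_3\in C_c^\infty$ be supported in $\{|A|<1\}$ and equal $1$ near $\{0\}\times\Gamma'$. Replace $F$ by $F+\frac\delta2\chi_3|A'|^2$ with a small $\delta>0$. The new function is strongly polyconvex, and the $u_j$ remain solutions because $|DU_j|>1$. But now
\[
\dv DF(Du_0)=(0,\delta\Delta w)\ne0,
\]
so the limit is not a weak solution. \qed

\section{Optimality: Two uniqueness results}

\begin{pro}\label{uniq}
Let $\sigma\in C^1$ be strongly parabolic, and let $u,v$ be Lipschitz weak solutions of $(\ref{ibvp})$. If $Dv\in C(\bar\Omega_T)$ and $t\mapsto Du(\cdot,t)$ is continuous from $[0,T]$ to $L^\infty(\Omega)$, then $u=v$.
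\end{pro}

\begin{proof}
Put $f=u-v$. The coefficients $D\sigma(Dv)$ are uniformly continuous and satisfy the Legendre--Hadamard condition. So G\aa rding's inequality gives, at each time,
\[
\int_\Omega\langle D\sigma(Dv)Df,Df\rangle\,dx\ge\tfrac\nu2\|Df\|_2^2-C\|f\|_2^2.
\]
Suppose $f(\cdot,t_0)=0$. For $t$ near $t_0$ the norm $\|Df(\cdot,t)\|_\infty$ is small, and so
\[
|\sigma(Du)-\sigma(Dv)-D\sigma(Dv)Df|\le\tfrac\nu2|Df|.
\]
Hence $\frac d{dt}\|f\|_2^2\le2C\|f\|_2^2$, and $f$ vanishes for some time after $t_0$. By continuity in $t$, it vanishes on $[0,T]$.
\end{proof}

Let $(A,B)\in\Sigma$ and $\bar u=v=Ax$. If $\omega(r)=r$, then every solution $\bar u+w$ with $w\in\mathcal E$ and $w(\cdot,0)=0$ equals $Ax$, by the proposition. Thus the conclusion of Theorem \ref{main}(c) fails. The approximation statement fails too: the non-solution $\bar u=Ax+\epsilon t\dv h$ in Corollary \ref{inst} could only be approximated by $Ax$.

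\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $u\in\mathcal S_{p,q}$ have the same initial datum as $v$, and put $I(u)=\int_{\T^n}F(Du)\,dx$. Lowering the exponents, we may assume $q\le2$ and $\frac1p+\frac1q=1$. Let $u^\delta$ be the mollification of $u$ in $x$. Then
\[
\frac d{dt}I(u^\delta)=-\int_{\T^n}\dv DF(Du^\delta)\cdot u^\delta_t\,dx.
\]
As $\delta\to0$, the chain rule and the bound on $Du$ give $\dv DF(Du^\delta)\to u_t$ in $L^q$, while $u_t^\delta\to u_t$ weakly* in $L^p$. Therefore
\[
I(u(t))=I(u(0))-\int_0^t\|u_t\|_2^2\,dt'\qquad(0\le t\le T).
\]

The rest is the relative energy method; compare \cite{La}. Put $f=u-v$ and
\[
\mathcal R(t)=I(u)-I(v)-\int\langle DF(Dv),Df\rangle\,dx=I(u)-I(v)+\int v_t\cdot f\,dx.
\]
The two energy identities and the equations for $f_t$ and $v_{tt}$ give
\[
\begin{split}
\mathcal R'&=-\|f_t\|_2^2+\int\langle Dv_t,\ DF(Du)-DF(Dv)-D^2F(Dv)Df\rangle\,dx\\
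&\le-\|f_t\|_2^2+C\|Df\|_2^2.
\end{split}
\]
By (\ref{poly}) and the convexity of $G$,
\[
\mathcal R\ge\tfrac\nu2\|Df\|_2^2+\int DG(J(Dv))\cdot\big[J(Du)-J(Dv)-DJ(Dv)Df\big]\,dx.
\]
The last integrand is a combination, with smooth coefficients, of minors of $Df$ of order at least two. Each such minor is the divergence of a field bounded by $C|f||Df|$. Integrating by parts, we find $\mathcal R\ge\frac\nu4\|Df\|_2^2-C_1\|f\|_2^2$. So $\mathcal H=\mathcal R+(C_1+1)\|f\|_2^2$ controls $\|f\|_{H^1}^2$ and satisfies $\mathcal H'\le C\mathcal H$ and $\mathcal H(0)=0$. Hence $f=0$.
\end{proof}

\end{document}
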